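\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\zideal}{\zeta^{\triangleleft}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\val}{val}

\begin{document}
\title[Normal zeta functions of Heisenberg groups]{Normal zeta
functions of the Heisenberg groups over number rings -- a short proof
in the non-split case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schein and Voll expressed the normal zeta function of the Heisenberg
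group over a finite extension $R$ of $\Zp$ as a sum over a symmetric
group, and deduced a functional equation. We give a short, elementary
proof of their formula, valid for all primes and all ramification
indices. It sorts the lattices in $R$ by the values they take under a
refinement of the valuation. Each permutation then contributes a
single product of geometric series.
\end{abstract}
\maketitle

\section{Introduction}
The \emph{normal zeta function} of a finitely generated profinite
group $G$, introduced by Grunewald, Segal, and Smith~\cite{GSS}, is
the Dirichlet series
$$\zideal_G(s)=\sum_{U}|G:U|^{-s},$$
in which $U$ ranges over the open normal subgroups of $G$. This note
concerns the \emph{Heisenberg group}
$$H(R)=\left\{\begin{pmatrix}1&a&c\\0&1&b\\0&0&1\end{pmatrix}
\;\middle|\; a,b,c\in R\right\},$$
where $R$ is a compact discrete valuation ring of characteristic zero.
We write $\mfm$ for the maximal ideal of $R$ and define the prime $p$,
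the inertia degree $f$, and the ramification index $e$ by
$|R:\mfm|=p^f$ and $pR=\mfm^e$. Thus $R$ is a free $\Zp$-module of
rank $n=ef$. If $\mcO_K$ is a number ring with only one prime ideal
above $p$, then $R=\mcO_K\otimes\Zp$ is such a ring, and
$\zideal_{H(R)}(s)$ is the Euler factor at $p$ of the normal zeta
function of $H(\mcO_K)$.

The cases $n\leq3$ go back to \cite[Section~8]{GSS}. For arbitrary $e$
and $f$, Schein and Voll \cite[Theorem~3.8]{SV2} found an explicit
function $W^\triangleleft_{e,f}(X,Y)\in\Q(X,Y)$ with
$$\zideal_{H(R)}(s)=W^\triangleleft_{e,f}(p,p^{-s}).$$
Our purpose is to give a simpler proof of their formula, which is
stated in full as Theorem~\ref{thm:main}. We also recover its
cancelled form (Theorem~\ref{thm:cancel}) and, in
Corollary~\ref{cor:funeq}, the following symmetry.

\begin{thm}[Schein--Voll {\cite[Theorem~1.1]{SV2}}]\label{thm:funeq}
For all $e,f\in\N$, with $n=ef$,
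$$W^\triangleleft_{e,f}(X^{-1},Y^{-1})=
(-1)^{3n}X^{\binom{3n}{2}}Y^{5n+2(e-1)f}\,W^\triangleleft_{e,f}(X,Y).$$
\end{thm}

\subsection{Methodology}
The proof in \cite{SV2} passes to a Lie ring and applies the machinery
of~\cite{Voll}. It determines the elementary divisors of commutator
matrices from the structure constants of $R$ and solves an associated
system of congruences. It then counts lattices of given elementary
divisor type over the Schubert cells of a Grassmannian. The sum over
$S_n$ emerges at the end, by parabolic factorization and
inclusion--exclusion. We know of no other published proof of the
formula. The companion paper \cite{SV1} reduces the computation, for
every decomposition type, to Birkhoff's count of subgroups of finite
abelian groups, but evaluates the resulting sums in closed form for
unramified primes. The later and far more general formulae of
\cite{CSV} also concern unramified primes.

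None of these tools is needed here. Let $\Lambda\leq R$ be the
intersection of a normal subgroup with the centre. Only two invariants
of $\Lambda$ matter: its index, and the largest ideal of $R$ that it
contains (Lemma~\ref{lem:reduction}). We refine the powers of $\mfm$
to a chain with steps of index $p$. The positions at which $\Lambda$
meets this chain form $n$ arithmetic progressions of difference $n$,
with initial terms $g_1<\dots<g_n$. These integers determine both
invariants, and the number of lattices sharing them is a power of $p$
(Lemma~\ref{lem:count}). Dividing the $g_j$ by $n$ finishes the proof:
the remainders are the permutation in the formula, and the quotients
are summed as geometric series.

The individual ingredients have precedents. Lemma~\ref{lem:reduction}
is a case of \cite[Lemma~6.1]{GSS}, summed over the central lattice
last; compare \cite[Lemmas~2.2 and~2.4]{SV1}, where the opposite order
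is used. Lemma~\ref{lem:count} is the classical count of points in an
Iwahori orbit~\cite{IM}, and its exponent is the length of an affine
permutation~\cite{BB}. We prove it by the Haar measure argument
of~\cite[Section~2]{GSS}. Closest to our treatment is the work of
Huang and Jiang~\cite{HJ}. They obtain the same count from Gr\"obner
bases and use it to enumerate lattices by cotype, as a sum over
permutations weighted by descents and inversions. Such summations are
standard in the theory of $P$-partitions \cite[Section~3.15]{Stanley}.
What we add is the observation that, for a chain passing through the
ideals of $R$, the largest ideal in $\Lambda$ can be read off from
$g_n$. This accounts for the entire effect of ramification.

Apart from the well-known identity~\eqref{equ:abelian}, which enters
only in the functional equation, everything we use is proved below.

\subsection{Outlook}
The argument depends on the ideals of $R$ being totally ordered. This
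fails for $\mcO_K\otimes\Zp$ when several prime ideals lie above $p$.
We make no claim about the functional equation predicted for that
situation in \cite[Conjecture~1.4]{SV1}.

\section{Preliminaries}
We put $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, and
$[m]=\{1,\dots,m\}$. The $p$-adic valuation on $\Zp$ is denoted by
$\val$. Throughout, the real part of $s$ is large enough for all
series to converge absolutely.

\subsection{Permutations}
The \emph{length} and the \emph{descent set} of $w\in S_n$ are
\begin{align*}
\len(w)&=\#\{(i,j)\mid i<j,\ w(i)>w(j)\},\\
\Des(w)&=\{j\in[n-1]\mid w(j)>w(j+1)\}.
\end{align*}
The formula in \cite{SV2} also involves the \emph{parabolic length}
$\len^{[n-2]}(w)$, the least length of an element of $wS_{n-1}$. The
minimum is attained by sorting $w(1),\dots,w(n-1)$ into increasing
order, so that $\len^{[n-2]}(w)=n-w(n)$.

\subsection{Lattices}\label{subsec:lattices}
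Let $V$ be a free $\Zp$-module of rank $n$. A \emph{lattice} in $V$ is
a submodule of finite index or, equivalently, an open subgroup. By
\cite[Proposition~1.1]{GSS},
\begin{equation}\label{equ:abelian}
\zeta_{\Zp^n}(s):=\sum_{\Lambda\leq V\text{ lattice}}|V:\Lambda|^{-s}
=\prod_{i=0}^{n-1}\frac1{1-p^{i-s}}.
\end{equation}

Fix a chain of lattices $V=F_1>F_2>\cdots$ such that
$$|F_i:F_{i+1}|=p\quad\text{and}\quad F_{i+n}=pF_i
\qquad\text{for all }i\in\N.$$
Put $\nu(v)=\max\{i\mid v\in F_i\}$ for $v\neq0$, and $\nu(0)=\infty$.
Then $\nu(av)=\nu(v)+n\val(a)$ for $a\in\Zp$, and
$\nu(v+v')=\min\{\nu(v),\nu(v')\}$ whenever $\nu(v)\neq\nu(v')$.

A \emph{gap} of a lattice $\Lambda$ is a positive integer not in
$\nu(\Lambda)$. The index $|F_i\cap\Lambda:F_{i+1}\cap\Lambda|$ is $1$
if $i$ is a gap and $p$ otherwise. Since $F_i\leq\Lambda$ for large
$i$, it follows that
\begin{equation}\label{equ:gaps}
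|F_i:F_i\cap\Lambda|=p^{\#\{\text{gaps }h\text{ of }\Lambda\,\mid\,
h\geq i\}}\qquad\text{for all }i\in\N.
\end{equation}

A \emph{profile} is a tuple $\bfg=(g_1<\dots<g_n)$ of positive
integers that are pairwise incongruent modulo $n$. The set
$\nu(\Lambda\setminus\{0\})$ contains all large integers and is closed
under adding $n$. It therefore equals $\bigcup_{j}(g_j+n\N_0)$ for a
unique profile $\bfg$, the \emph{profile of $\Lambda$}. The gaps of
$\Lambda$ are the positive integers $g_j-mn$ with $j\in[n]$ and
$m\in\N$.

\begin{lem}\label{lem:count}
For every profile $\bfg$ there are exactly $p^{d(\bfg)}$ lattices of
profile $\bfg$, where
$$d(\bfg)=\sum_{i<j}\left\lfloor\frac{g_j-g_i}{n}\right\rfloor.$$
\end{lem}

\begin{proof}
Let $B=\prod_{i=1}^n(F_{g_i}\setminus F_{g_i+1})\subseteq V^n$. As the
$g_i$ are incongruent modulo $n$, every $(v_1,\dots,v_n)\in B$
satisfies
$$\nu(a_1v_1+\dots+a_nv_n)=\min_i\,(g_i+n\val(a_i))
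\qquad\text{for all }a_1,\dots,a_n\in\Zp.$$
So the $v_i$ are linearly independent and span a lattice of profile
$\bfg$. No other lattice of profile $\bfg$ contains them, because all
such lattices have the same index, by~\eqref{equ:gaps}. Hence the sets
$B\cap\Lambda^n$, for $\Lambda$ of profile $\bfg$, partition $B$.

Let $\Lambda$ have profile $\bfg$, and let $\mu$ be a Haar measure on
$V^n$. Removing $F_{g_i+1}$ takes away the fraction $1/p$ of
$F_{g_i}$, and also of $F_{g_i}\cap\Lambda$, since $g_i$ is not a gap.
Thus
$$\frac{\mu(B)}{\mu(B\cap\Lambda^n)}
=\prod_{i=1}^n|F_{g_i}:F_{g_i}\cap\Lambda|.$$
The number of gaps $g_j-mn\geq g_i$ is $\lfloor(g_j-g_i)/n\rfloor$ if
$j>i$, and $0$ if $j\leq i$. By~\eqref{equ:gaps}, the product is
$p^{d(\bfg)}$. So each part of the partition has measure
$p^{-d(\bfg)}\mu(B)$, and there are $p^{d(\bfg)}$ parts.
\end{proof}

\section{Computation of the functions $W^\triangleleft_{e,f}(X,Y)$}

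\subsection{Reduction to the centre}
For a lattice $\Lambda\leq R$, set
$$k(\Lambda)=\min\{k\in\N_0\mid\mfm^k\subseteq\Lambda\}.$$
Then $\mfm^{k(\Lambda)}$ is the largest ideal of $R$ contained in
$\Lambda$.

\begin{lem}\label{lem:reduction}
With $\Lambda$ ranging over the lattices in $R$,
\begin{equation}\label{equ:reduction}
\zideal_{H(R)}(s)=\zeta_{\Zp^{2n}}(s)
\sum_{\Lambda}|R:\Lambda|^{2n-s}\,p^{-2fk(\Lambda)s}.
\end{equation}
\end{lem}

\begin{proof}
Write the elements of $H=H(R)$ as triples $(a,b,c)$. Identify the
centre $Z=\{(0,0,c)\}$ with $R$, and $H/Z$ with $R^2$. An open
subgroup $U\leq H$ determines lattices $\Lambda=U\cap Z\leq R$ and
$M=UZ/Z\leq R^2$, and $|H:U|=|R:\Lambda|\,|R^2:M|$.

The commutator of $(a,b,c)$ and $(a',b',c')$ is $ab'-a'b\in Z$. So the
commutators of $(a,b,c)$ with the elements of $H$ form the ideal
$aR+bR$. Now $U$ is normal if and only if $[U,H]\leq\Lambda$, that is,
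if and only if
$$M\leq\mfm^{k}\times\mfm^{k},\qquad\text{where }k=k(\Lambda).$$

Fix a pair $(\Lambda,M)$ with this property, and let $\widetilde M$ be
the preimage of $M$ in $H$. Then $\widetilde M/\Lambda$ is an abelian
pro-$p$ group, hence a $\Zp$-module. Its quotient by $Z/\Lambda$ is
the free module $M\cong\Zp^{2n}$. The subgroups $U$ giving rise to
$(\Lambda,M)$ correspond to the submodules complementary to
$Z/\Lambda$. Choosing such a complement amounts to lifting the $2n$
vectors of a basis of $M$, which can be done in $|R:\Lambda|^{2n}$
ways.

Finally, $\mfm^k\times\mfm^k\cong\Zp^{2n}$ has index $p^{2fk}$ in
$R^2$. The sum of $|R^2:M|^{-s}$ over its lattices $M$ is therefore
$p^{-2fks}\zeta_{\Zp^{2n}}(s)$.
\end{proof}

\subsection{The formula and its functional equation}
For $w\in S_n$ we abbreviate
$$\delta(w)=\left\lfloor\frac{\len^{[n-2]}(w)}{f}\right\rfloor
=\left\lfloor\frac{n-w(n)}{f}\right\rfloor.$$

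\begin{thm}[Schein--Voll {\cite[Theorem~3.8]{SV2}}]\label{thm:main}
Let $R$ be a compact discrete valuation ring of characteristic zero,
with residue characteristic $p$, inertia degree $f$, and ramification
index $e$, and let $n=ef$. Then
$$\zideal_{H(R)}(s)=\zeta_{\Zp^{2n}}(s)\,
\frac{\sum_{w\in S_n}p^{-\len(w)+2f\delta(w)s}\prod_{j\in\Des(w)}x_j}
{\prod_{i=0}^{n-1}(1-x_i)},$$
where $x_i=p^{(2n+i)(n-i)-(3n-i)s}$ for $0\leq i\leq n-1$.
\end{thm}

\begin{proof}
Refine $R>\mfm>\dots>\mfm^e=pR$, whose steps have index $p^f$, to a
chain $F_1>\dots>F_{n+1}$ with steps of index $p$. Continue it by
$F_{i+n}=pF_i$. This is a chain as in Section~\ref{subsec:lattices},
and $\mfm^k=F_{kf+1}$ for all $k\in\N_0$.

Let $\Lambda\leq R$ have profile $\bfg$. By~\eqref{equ:gaps}, we have
$\mfm^k\subseteq\Lambda$ if and only if no gap exceeds $kf$. The
largest gap is $g_n-n$, unless there are no gaps, in which case
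$g_n-n=0$. In both cases
\begin{equation}\label{equ:conductor}
k(\Lambda)=\left\lceil\frac{g_n-n}{f}\right\rceil.
\end{equation}

Division with remainder gives
$$g_j=w(j)+n\lambda_j\qquad(j\in[n])$$
for a unique $w\in S_n$ and unique $\lambda_j\in\N_0$. Put
$r_0=\lambda_1$ and $r_j=\lambda_{j+1}-\lambda_j$ for $j\in[n-1]$. The
inequality $g_j<g_{j+1}$ says that $r_j\geq1$ if $j\in\Des(w)$, and
that $r_j\geq0$ otherwise. Profiles thus correspond bijectively to
pairs
\begin{equation}\label{equ:pairs}
(w,(r_0,\dots,r_{n-1}))\in S_n\times\N_0^n
\quad\text{with }r_j\geq1\text{ for all }j\in\Des(w).
\end{equation}

There are $\lambda_j$ gaps congruent to $g_j$. For $i<j$, the integer
$\lfloor(g_j-g_i)/n\rfloor$ equals $\lambda_j-\lambda_i-1$ if
$w(i)>w(j)$, and $\lambda_j-\lambda_i$ otherwise. Using
\eqref{equ:gaps}, \eqref{equ:conductor}, and
$\lambda_j=r_0+\dots+r_{j-1}$, we obtain
\begin{alignat*}{2}
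\log_p|R:\Lambda|&=\sum_{j=1}^n\lambda_j
 &&=\sum_{i=0}^{n-1}(n-i)r_i,\\
d(\bfg)&=\sum_{i<j}(\lambda_j-\lambda_i)-\len(w)
 &&=\sum_{i=0}^{n-1}i(n-i)r_i-\len(w),\\
k(\Lambda)&=e\lambda_n-\delta(w)
 &&=e\sum_{i=0}^{n-1}r_i-\delta(w).
\end{alignat*}
By Lemma~\ref{lem:count}, the lattices of profile $\bfg$ together
contribute
\begin{equation}\label{equ:weight}
p^{d(\bfg)}|R:\Lambda|^{2n-s}p^{-2fk(\Lambda)s}
=p^{-\len(w)+2f\delta(w)s}\prod_{i=0}^{n-1}x_i^{r_i}
\end{equation}
to the sum in~\eqref{equ:reduction}, since
$p^{i(n-i)+(n-i)(2n-s)-2ns}=x_i$. For fixed $w$, the sum of
$\prod_ix_i^{r_i}$ over the range~\eqref{equ:pairs} is
$\prod_{j\in\Des(w)}x_j\big/\prod_{i=0}^{n-1}(1-x_i)$. Summing over
$w$ proves the theorem.
\end{proof}

Put $X_i=X^{(2n+i)(n-i)}Y^{3n-i}$. By Theorem~\ref{thm:main}
and~\eqref{equ:abelian}, we have $W^\triangleleft_{e,f}=N/D$, where
\begin{align*}
N(X,Y)&=\sum_{w\in S_n}X^{-\len(w)}Y^{-2f\delta(w)}
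\prod_{j\in\Des(w)}X_j,\\
D(X,Y)&=\prod_{i=0}^{2n-1}(1-X^iY)\prod_{i=0}^{n-1}(1-X_i).
\end{align*}
The functional equation now follows by the involution used
in~\cite[Corollary~3.13]{SV2}.

\begin{cor}\label{cor:funeq}
The function $W^\triangleleft_{e,f}$ satisfies the functional equation
of Theorem~\ref{thm:funeq}.
\end{cor}

\begin{proof}
For $w\in S_n$, define $\bar w(i)=n+1-w(i)$. Then
$\len(\bar w)=\binom n2-\len(w)$ and
$\Des(\bar w)=[n-1]\setminus\Des(w)$. Moreover
$\delta(w)+\delta(\bar w)=e-1$, because $n-w(n)$ and $n-\bar w(n)$ add
up to $ef-1$. Substituting $\bar w$ for $w$ in the sum defining $N$
gives
$$N(X^{-1},Y^{-1})=
\frac{X^{\binom n2}Y^{2(e-1)f}}{X_1\cdots X_{n-1}}\,N(X,Y).$$
Treating the $3n$ factors of $D$ one at a time gives
$$D(X^{-1},Y^{-1})=
\frac{(-1)^{3n}}{X^{\binom{2n}2}Y^{2n}X_0X_1\cdots X_{n-1}}\,D(X,Y).$$
It remains to divide, noting that $X_0=X^{2n^2}Y^{3n}$ and
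$\binom n2+\binom{2n}2+2n^2=\binom{3n}2$.
\end{proof}

\subsection{An alternative formulation}
Numerator and denominator in Theorem~\ref{thm:main} have a common
factor when $e>1$. It comes from translating profiles, an operation
which is the first spiral shift of~\cite{HJ}.

\begin{thm}[Schein--Voll {\cite[Theorem~3.16]{SV2}}]\label{thm:cancel}
In the notation of Theorem~\ref{thm:main},
$$\zideal_{H(R)}(s)=\zeta_{\Zp^{2n}}(s)\,
\frac{\sum_{w\in S_n,\,w(1)\leq f}p^{-\len(w)+2f\delta(w)s}
\prod_{j\in\Des(w)}x_j}
{(1-p^{f(2n-3s)})\prod_{i=1}^{n-1}(1-x_i)}.$$
\end{thm}

\begin{proof}
Add $f$ to every entry of a profile. This leaves $d(\bfg)$ unchanged,
raises~\eqref{equ:conductor} by $1$, and raises
$\sum_j\lambda_j=\frac1n\bigl(\sum_jg_j-\binom{n+1}2\bigr)$ by $f$. It
therefore multiplies~\eqref{equ:weight} by $p^{f(2n-3s)}$. Every
profile arises in exactly one way by applying this operation $m\geq0$
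times to a profile with $g_1\leq f$. The latter profiles are those
with $r_0=0$ and $w(1)\leq f$. Now sum over $m$, over
$r_1,\dots,r_{n-1}$, and over $w$.
\end{proof}

\begin{exm}
Let $e=2$ and $f=1$, so that $F_i=\mfm^{i-1}$. The $p+1$ lattices of
index $p$ in $R$ fall into two profiles. The profile $(2,3)$ belongs
to $\mfm$ alone, which has $k=1$ and contributes $p^{4-3s}$ to the sum
in~\eqref{equ:reduction}. The profile $(1,4)$ belongs to the other $p$
lattices, which have $k=2$ and together contribute $p^{5-5s}=x_1$.
Only the identity permutation occurs in Theorem~\ref{thm:cancel},
which yields
$$\zideal_{H(R)}(s)=
\frac{\zeta_{\Zp^4}(s)}{(1-p^{4-3s})(1-p^{5-5s})}.$$
This is the factor at a ramified prime of a quadratic field;
cf.~\cite[Section~8]{GSS}.
\end{exm}

\end{document}
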